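\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\delta}
\def\qp{{\mathbb Q}_p}
\def\zp{{\mathbb Z}_p}
\def\fp{{\mathbb F}_p}
\def\ov#1{\overline{#1}}

\begin{document}
\title[Analytic functions and Fermat quotients]
{Analytic functions on $\zp$ and Fermat quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $\d x=(x-x^p)/p$. Buium, Ralph and Simanca showed
that the analytic functions of level $m$ on $\zp$ are exactly the restricted
power series in $x,\d x,\ldots,\d^m x$, and that the series is unique if its
degree in each of the first $m$ variables is required to be less than $p$.
We give a short self-contained proof, based on one congruence for the
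iterates of $\d$ and on Lagrange interpolation over $\fp$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
In Buium's theory of arithmetic differential equations \cite{B95,B05},
numbers are differentiated by taking Fermat quotients. Buium, Ralph and
Simanca \cite{BRS} found that over the $p$-adic integers the differential
operators of this theory are the same as the analytic functions; see also the
monograph \cite{RS}. The purpose of this note is to give a simpler proof of
their result, including its uniqueness assertion.

Throughout, $p$ is any prime and $m\geq 0$ is an integer. The polynomial
$$
\d x=\frac{x-x^p}{p}
$$
maps $\zp$ to itself by Fermat's little theorem. Its iterates are written
$\d^k$, with $\d^0x=x$. A power series over $\zp$ in finitely many variables
is {\it restricted} if its coefficients tend to $0$, or equivalently, if its
reduction mod $p^n$ is a polynomial for every $n$. Congruences between series
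are always meant coefficientwise, and a bar denotes reduction mod $p$. The
next two notions are those of \cite{BRS}.

\begin{definition}
A restricted series $F\in\zp[[x_0,\ldots,x_m]]$ {\it $\d$-represents} the
function
$$
\zp\rightarrow\zp\, ,\qquad a\mapsto F(a,\d a,\ldots,\d^m a)\, .
$$
The functions so obtained are the {\it arithmetic differential operators of
order} $m$.
\end{definition}

\begin{definition}\label{level}
The {\it analytic functions of level} $m$ are the maps $f:\zp\rightarrow\zp$
such that, for each $a\in\zp$, the map $u\mapsto f(a+p^mu)$ is given on all
of $\zp$ by a restricted series $F_a\in\zp[[u]]$.
\end{definition}

\begin{remark}\label{basic}
Two elementary facts about restricted series will be used.
\begin{enumerate}
\item Substituting polynomials from $\zp[u]$ for the variables of a restricted
series gives a restricted series in $u$. This operation is $\zp$-linear, and
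commutes with reduction mod $p$ and with evaluation at points of $\zp$.
Indeed, mod each $p^n$ it is a substitution into a polynomial.
\item A restricted series $G\in\zp[[u]]$ that vanishes on $\zp$ is zero.
For if $cu^n$ were its lowest nonzero term, then
$G(p^j)\in p^{jn}(c+p^j\zp)$ would be nonzero for large $j$. \qed
\end{enumerate}
\end{remark}

The two directions of the equivalence are Theorems 4 and 5 of \cite{BRS}.
The first is the easier one:

\begin{theorem}\label{easy}
If $f:\zp\rightarrow\zp$ is an arithmetic differential operator of order $m$,
then $f$ is analytic of level $m$.
\end{theorem}

The second is the main theorem of that paper:

\begin{theorem}\label{main}
If $f:\zp\rightarrow\zp$ is analytic of level $m$, then $f$ is an arithmetic
differential operator of order $m$.
\end{theorem}

Call a polynomial or series in $x_0,\ldots,x_m$ {\it canonical} if it has
degree at most $p-1$ in each of $x_0,\ldots,x_{m-1}$, with no condition on
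$x_m$. We obtain Theorem \ref{main} in the sharp form of
\cite[Theorem 13]{BRS}: exactly one canonical restricted series
$\d$-represents $f$. This is Theorem \ref{sharp} below.

\subsection{Earlier proofs, and the continuous case}
The proof in \cite{BRS} matches the expansions $F_a(u)$ one power of $u$ at a
time. It estimates every coefficient of $\d^k(a+p^mu)$, uses Hensel's lemma
to center the discs at the zeros of $\d^m$, shows that a $p^m\times p^m$
matrix formed from these zeros is invertible, and solves an infinite sequence
of linear systems. A second estimate, carried through this recursion, shows
that the resulting series is restricted. The recent extension to ramified
rings by Donn, Miller and Taylor \cite{DMT} follows the same plan.

We match the expansions one power of $p$ at a time. Each step then contributes
a polynomial, so the sum is restricted by construction. Neither Hensel's lemma
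nor the second estimate is needed, the first estimate shrinks to a single
congruence, and an interpolation formula over $\fp$ takes the place of the
linear systems.

The tools are known ones. Lifting a basis from its reduction mod $p$ is a
standard device of Serre \cite[Lemme 1]{Se}. It is applied to expansions on
discs in the proof of Amice's theorem \cite{Am} on binomial polynomials; see
\cite[\S I.4]{Col}. The closest model for our argument is Conrad's digit
principle \cite[Theorem 3]{Con}, which concerns continuous functions, and
whose proof contains the interpolating products of \S 4. Our Lemma \ref{cong}
can be read off from \cite[Lemma 10]{BRS} and its proof, and the fact that
$\ov{a},\ldots,\ov{\d^{m-1}a}$ determine $a$ mod $p^m$ is quoted in \cite{BRS}
from \cite[Lemma 3.20]{B05}. None of these results is assumed here.

The difference from the continuous case is that we reduce power series mod
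$p$, not just their values. This is what allows an error to be divided by $p$
without raising its level. On a disc $a+p^m\zp$, the expansions of
$x,\ldots,\d^{m-1}x$ reduce to constants that identify the disc, and the
expansion of $\d^mx$ reduces to a coordinate on it. The whole proof rests on
this observation.

\subsection{Structure of the paper}
The congruence is established in \S 2, and Theorem \ref{easy} is deduced from
it in \S 3. We solve the problem mod $p$ in \S 4, and lift the solution to
$\zp$ in \S 5.

\section{A $p$-adic congruence}

For $a\in\zp$ we regard $\d^k(a+p^nu)$ as an element of $\qp[u]$.

\begin{lemma}\label{cong}
Let $a\in\zp$ and $0\leq k\leq n$. Then
$$
\d^k(a+p^nu)=\d^ka+p^{n-k}h
$$
for some $h\in\zp[u]$ with $h\equiv u \pmod p$.
\end{lemma}

{\it Proof}. For $k=0$ take $h=u$. Suppose the statement holds for some
$k<n$, and put $b=\d^ka$ and $r=n-k\geq 1$. Since $2r\geq r+1$, the binomial
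theorem gives $(b+p^rh)^p=b^p+p^{r+1}g$ with $g\in\zp[u]$. Hence
$$
\d^{k+1}(a+p^nu)=\frac{b+p^rh-b^p-p^{r+1}g}{p}=\d b+p^{r-1}(h-pg)\, ,
$$
which is the statement for $k+1$.
\qed

\section{Proof of Theorem \ref{easy}}

Let $F\in\zp[[x_0,\ldots,x_m]]$ be restricted, and let $a\in\zp$. By Lemma
\ref{cong}, $\d^k(a+p^mu)$ lies in $\zp[u]$ for $k\leq m$. So by Remark
\ref{basic} (1),
\begin{equation}\label{T}
T_aF:=F\bigl(a+p^mu,\,\d(a+p^mu),\ldots,\d^m(a+p^mu)\bigr)
\end{equation}
is a restricted series in $\zp[[u]]$. If $F$ $\d$-represents $f$, the value of
$T_aF$ at $u\in\zp$ is $f(a+p^mu)$. Thus $f$ is analytic of level $m$.
\qed

\section{Interpolation mod $p$}

Put $I=\{0,1,\ldots,p^m-1\}$ and
$\gamma(a)=(\ov{a},\ov{\d a},\ldots,\ov{\d^{m-1}a})\in\fp^m$. By Lemma
\ref{cong} with $n=m$, the reduction of (\ref{T}) is
\begin{equation}\label{Tbar}
\ov{T_aF}=\ov{F}\bigl(\gamma(a),\,u+\ov{\d^ma}\bigr)\in\fp[u]\, .
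\end{equation}
These reductions can be prescribed freely for $a\in I$:

\begin{lemma}\label{interp}
For any family $(g_a)_{a\in I}$ in $\fp[u]$, there is exactly one canonical
polynomial $P\in\fp[x_0,\ldots,x_m]$ such that
$$
P\bigl(\gamma(a),\,u+\ov{\d^ma}\bigr)=g_a(u)\quad\text{for all $a\in I$.}
$$
\end{lemma}

{\it Proof}. If $a\neq b$ are in $I$, then $b=a+p^nv$ with $n<m$ and
$p\nmid v$. Lemma \ref{cong} with $k=n$, evaluated at $u=v$, gives
$\d^nb\equiv\d^na+v\pmod p$. So $\gamma(a)\neq\gamma(b)$.

Now set
\begin{equation}\label{lagrange}
P=\sum_{a\in I}g_a\bigl(x_m-\ov{\d^ma}\bigr)
\prod_{k=0}^{m-1}\Bigl(1-\bigl(x_k-\ov{\d^ka}\bigr)^{p-1}\Bigr)\, .
\end{equation}
The product over $k$ equals $1$ at $\gamma(a)$ and $0$ at every other point of
$\fp^m$. Therefore $P$ is a canonical solution.

For each $d$, this formula shows that the linear map $P\mapsto(g_a)$ sends the
canonical polynomials of degree less than $d$ in $x_m$ onto the families of
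polynomials of degree less than $d$. Both spaces have dimension $dp^m$, so the
map is also injective. As $d$ is arbitrary, the solution is unique.
\qed

\section{Proof of Theorem \ref{main}}

Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{sharp}
Every analytic function $f:\zp\rightarrow\zp$ of level $m$ is
$\d$-represented by exactly one canonical restricted series
$F\in\zp[[x_0,\ldots,x_m]]$.
\end{theorem}

{\it Proof}. For $a\in I$, let $G_{a,0}=F_a$ be the series of Definition
\ref{level}. Suppose that restricted series $G_{a,j}\in\zp[[u]]$, $a\in I$,
have been defined. Their reductions mod $p$ are polynomials. Apply Lemma
\ref{interp} to these, and lift the solution to a canonical polynomial
$P_j\in\zp[x_0,\ldots,x_m]$. By (\ref{Tbar}) we have
$T_aP_j\equiv G_{a,j}\pmod p$, so
$$
G_{a,j+1}:=\frac{G_{a,j}-T_aP_j}{p}
$$
is again a restricted series in $\zp[[u]]$, and the process continues. Put
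$$
F=\sum_{j\geq 0}p^jP_j\, .
$$
This series is canonical, and it is restricted because it is a polynomial mod
each $p^n$. For all $n$ and all $a\in I$,
$$
F_a=\sum_{j<n}p^j\,T_aP_j+p^nG_{a,n}\equiv T_aF \pmod{p^n}\, .
$$
Hence $F_a=T_aF$. Since the discs $a+p^m\zp$, $a\in I$, cover $\zp$, the series
$F$ $\d$-represents $f$.

Suppose that two different canonical restricted series $\d$-represent $f$.
Divide their difference by the largest power of $p$ that divides all its
coefficients. The result is a canonical restricted series $H$ that
$\d$-represents the zero function and has $\ov{H}\neq 0$. By Remark
\ref{basic} (2), $T_aH=0$ for all $a\in I$. Then (\ref{Tbar}) and the
uniqueness in Lemma \ref{interp} give $\ov{H}=0$, a contradiction.
\qed

\begin{remark}
The proof is effective: $n$ applications of formula (\ref{lagrange}) compute
the canonical series mod $p^n$ from the series $F_a$ mod $p^n$.
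\end{remark}

\end{document}
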